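# Convergence Rates and Basin of Attraction for the Numerical Renormalization Group

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove that the renormalization group (RG) iteration of Chen and Goldenfeld converges geometrically for every uniformly parabolic, positively homogeneous equation $\partial_tu=F(D^2u)$. The nonnegative initial data need only decay as a power $|x|^{-p}$ with $p>2\alpha$, where $\alpha$ is the anomalous decay exponent. Earlier convergence theorems assume much faster decay and give no rate. For the Barenblatt equation we find the optimal rate, which involves a second anomalous exponent, and we bound the error of a fully discrete RG uniformly in the number of iterations. For data comparable to a radially decreasing function, we give a necessary and sufficient condition for convergence.

## 1. Introduction

Renormalization group methods have long been used to find similarity solutions whose exponents are not fixed by dimensional analysis. The standard example [1,2] is the Barenblatt equation of elasto-plastic filtration,

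$$\partial_tu=G(\Delta u),\qquad G(\xi)=\begin{cases}\xi,&\xi\ge0,\\(1+\epsilon)\xi,&\xi<0,\end{cases}\qquad\epsilon>-1.\tag{1.1}$$

Chen and Goldenfeld [3] computed its exponent by repeatedly evolving and rescaling. They observed that many localized initial conditions reach the same fixed point, and do so more cheaply than by direct numerical integration (DNI). Braga et al. [4] developed the algorithm further and reported exponentially fast convergence, also on numerical evidence.

The rigorous theory is less complete. The RG of Bricmont, Kupiainen and Lin [5] gives rates near the Gaussian fixed point. For (1.1), convergence was proved by Kamin, Peletier and Vázquez [6]; see [7] for a recent account. The most general theorem we know is due to Armstrong and Trokhimtchouk [8]. It concerns

$$\partial_tu=F(D^2u),\qquad x\in\mathbb R^d,\tag{1.2}$$

where $F(cM)=cF(M)$ for $c\ge0$, and $\lambda\operatorname{tr}N\le F(M+N)-F(M)\le\Lambda\operatorname{tr}N$ for $N\ge0$, with $0<\lambda\le\Lambda$. They show that there is a unique positive solution

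$$U(x,t)=t^{-\alpha}\phi(x/\sqrt t),\qquad\phi(0)=1,\quad\phi(y)\le Ce^{-c|y|^2},\tag{1.3}$$

and that $\alpha>0$. They also show that nonnegative data *with a Gaussian bound* converge to a multiple of $U$, *without a rate*. For a class of difference schemes, Armstrong and Zeitouni [9] bound the solution between two multiples of $U$.

Here we take the existence of (1.3) from [8] and go further in four ways. Section 2 proves geometric convergence for every $F$ and for power-law tails. Section 3 finds the optimal rate for (1.1). Section 4 proves an error bound for a discrete algorithm. Section 5 gives an exact criterion for the basin of attraction. We do not treat the travelling waves or the degenerate porous-medium equation also studied in [3], and we report no computations.

Several techniques are borrowed. Section 2 adapts the Hairer–Mattingly proof of Harris' theorem [10]. Zhao and Zhao [11] recently combined Harris' method with the Harnack inequality for nonlinear Markov semigroups; here the attracting family consists of the multiples of $\phi$ instead of the constants. Section 3 uses a standard blow-up argument and a semigroup splitting in the manner of [12]. It factors out translations, as is done for fast diffusion in [13].

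For $b>1$, the RG transformation $R_b$ of [3] acts on a function $f\ge0$ as follows.

(1) Solve (1.2) from $t=1$ to $t=b$ with $u(\cdot,1)=f$.

(2) Put $x=\sqrt b\,y$.

(3) Normalize, so that $R_bf(y)=u(\sqrt b\,y,b)/u(0,b)$.

The $n$-th estimate of the exponent is $\alpha_n=\log_b[u(0,b^n)/u(0,b^{n+1})]$. We also use the semigroup

$$T_sf(y)=e^{\alpha s}u(e^{s/2}y,e^s).$$

It preserves order, commutes with multiplication by positive constants, and fixes $\phi$. With $T=T_{\log b}$,

$$R_b^nf=\frac{T^nf}{T^nf(0)},\qquad\alpha_n-\alpha=\log_b\frac{T^nf(0)}{T^{n+1}f(0)}.\tag{1.4}$$

## 2. Contraction Method for Similarity Solutions

Data are bounded and uniformly continuous, and solutions are bounded viscosity solutions. Fix $p>2\alpha$ and put

$$w(y)=(1+|y|^2)^{-p/2},\qquad\|f\|=\sup|f|/w,\qquad\sigma=p/2-\alpha.$$

**Theorem 1.** *There are $\nu>0$ and $C$, depending only on $F,d,p$, with the following property. If $f\ge0$, $f\not\equiv0$ and $\|f\|<\infty$, then for some $A>0$*

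$$\|T_sf-A\phi\|\le Ce^{-\nu s}\|f\|,\qquad s\ge0.$$

*Consequently $\|R_b^nf-\phi\|+|\alpha_n-\alpha|=O(b^{-\nu n})$.*

We use two standard facts [14,15]. Let $\mathcal P^+(M)$ and $\mathcal P^-(M)$ be the supremum and infimum of $\operatorname{tr}(aM)$ over matrices $\lambda\le a\le\Lambda$. First, the difference $v$ of two solutions satisfies

$$\mathcal P^-(D^2v)\le\partial_tv\le\mathcal P^+(D^2v),$$

and obeys the corresponding comparison principles and interior Hölder estimates. Second, if $v\ge0$, the Krylov–Safonov Harnack inequality gives

$$v(x,t_2)\ge c\,v(0,t_1)\qquad(|x|\le K,\ 1<t_1<t_2).\tag{2.1}$$

Here $c>0$ depends only on $d,\lambda,\Lambda,K$ and, locally uniformly, on $t_1,t_2$.

We also need two barriers. If $v\ge0$ and $v(\cdot,1)\ge m$ on $|x-x_1|\le R$, comparison with a paraboloid gives

$$v(x,t)\ge m\left[1-\frac{|x-x_1|^2+2d\Lambda(t-1)}{R^2}\right].\tag{2.2}$$

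Next let $\tilde w=w/(1+|x|^2)$. Since $|D^2w|+|D^2\tilde w|\le C\tilde w$, the function $w+e^{Mt}\tilde w$ is a supersolution for $\mathcal P^+$ when $M$ is large. Let $B_s(y)$ be its value at $(e^{s/2}y,e^s)$, multiplied by $e^{\alpha s}$. Then for $\beta\ge0$,

$$f\le g+\beta w\ \Longrightarrow\ T_sf\le T_sg+\beta B_s.\tag{2.3}$$

The ratio $B_s/w$ is bounded, locally uniformly in $s$, and tends to $e^{-\sigma s}$ as $|y|\to\infty$. As $\phi$ is positive and continuous, there are $\kappa<1$ and $C_0\ge1$ with

$$B_{\log b}\le\kappa w+C_0\phi.\tag{2.4}$$

Put $\delta=(1-\kappa)/8C_0$, and fix $K$ so that $\phi\le\delta w$ for $|y|\ge K$.

**Lemma 1.** *There are $\theta>0$ and $\rho<1$ such that the weight $\psi=\phi+\theta w$ has the following property. If $f\ge0$, $A\ge0$ and $|f-A\phi|\le\eta\psi$, then for some $A'\ge0$*

$$|Tf-A'\phi|\le\rho\eta\psi,\qquad|A'-A|\le2\eta.$$

*Proof.* If $A<\eta$, replace $A$ by $\eta$. The hypothesis remains true because $f\ge0$. Now $(A\pm\eta)\phi$ are fixed points, so

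$$V_1=T_s(f+\theta\eta w)-(A-\eta)\phi,\qquad V_2=(A+\eta)\phi-T_s(f-\theta\eta w)$$

are nonnegative rescaled differences of solutions. By monotonicity $V_1+V_2\ge2\eta\phi$. Hence one of them, $V_j$, is at least $\eta$ at $y=0$, $s=\frac12\log b$.

By (2.1), at $s=\log b$ we have $V_j\ge2c\eta\phi$ on $|y|\le K$, where $c\in(0,\frac12)$ does not depend on $\theta$. The choice of $K$ then gives $V_j\ge2c\eta(\phi-\delta w)$ everywhere.

By (2.3) and (2.4), $Tf$ differs from $T(f\pm\theta\eta w)$ by at most $\theta\eta(\kappa w+C_0\phi)$. Take $A'=A+c\eta$ if $j=1$, and $A'=A-c\eta$ if $j=2$. In both cases

$$|Tf-A'\phi|\le\eta\left[(1-c+C_0\theta)\phi+(\kappa\theta+2c\delta)w\right].$$

The choice $\theta=c/2C_0$ gives the result with $\rho=\max\{1-c/2,(1+\kappa)/2\}$. ∎

Mass is not conserved, so we need a substitute to keep the amplitude positive. For $g\ge0$ let

$$Q(g)=\sup\left\{m-\frac{C_0\beta}{1-\kappa}:\ m,\beta\ge0,\ g\ge m\phi-\beta w\right\}.$$

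**Lemma 2.** *$Q$ is superadditive, and*

$$\tfrac78\min_{|y|\le K}(g/\phi)\le Q(g)\le g(0),\qquad Q(Tg)\ge Q(g).$$

*Proof.* Admissible pairs $(m,\beta)$ can be added. If $m$ is the minimum above, then $(m,\delta m)$ is admissible, which gives the lower bound. Evaluation at $y=0$ gives the upper bound.

For the last claim we need only consider pairs with $m\ge C_0\beta$. By (2.3) and (2.4), $(m-C_0\beta,\kappa\beta)$ is then admissible for $Tg$, and it has the same value. ∎

*Proof of Theorem 1.* Take $b=e$ and iterate Lemma 1 from $A_0=0$, $\eta_0=\|f\|/\theta$. The amplitudes converge geometrically to some $A$. Since $\psi$ is comparable to $w$, this proves the estimate for integer $s$, and (2.3) extends it to all $s$. By Harnack's inequality $Tf>0$ everywhere, so $A=\lim T^nf(0)\ge Q(Tf)>0$. The last assertion follows from (1.4). ∎

## 3. Convergence Rates for the Barenblatt Equation

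We now specialize to (1.1). Because $G$ is convex or concave, solutions are classical and satisfy the interior Evans–Krylov $C^{2,\gamma}$ estimates [15].

**Theorem 2.** *There is an exponent $\omega=\omega(d,\epsilon)\in(\frac12,1]$, with $\omega<1$ exactly when $d\ge2$ and $\epsilon>0$, for which the following holds. For each $f$ as in Theorem 1 there is $x_0\in\mathbb R^d$ such that*

$$\|T_sf-A\phi(\cdot-e^{-s/2}x_0)\|=O(e^{-\nu s})\qquad\text{for every }\nu<\min(\sigma,\omega).\tag{3.1}$$

*For each $\nu>\min(\sigma,\omega)$, some such $f$ violates this estimate for all $A$ and $x_0$.*

Since $\nabla\phi(0)=0$, it follows that $\alpha_n-\alpha=O(b^{-\nu n})$. If $p>2\alpha+1$, we may take $\nu>\frac12$, and

$$R_b^nf=\phi-b^{-n/2}\,x_0\cdot\nabla\phi+O(b^{-\nu n}).\tag{3.2}$$

Translating $f$ translates $x_0$. So the error is exactly of order $b^{-n/2}$ for all translates of $f$ but one, whatever the values of $\epsilon$ and $d$.

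The proof has five steps.

**(1) The fixed point.** By uniqueness, $\phi$ depends only on $r=|y|$. Put

$$q=\partial_tU|_{t=1}=-r\phi'/2-\alpha\phi=G(\Delta\phi).$$

The function $z=-r\phi'/\phi$ satisfies $q=(z/2-\alpha)\phi$ and

$$rz'=z(z+2-d)-r^2G^{-1}(z/2-\alpha),\qquad z(0)=0.$$

Gaussian decay forces $z>2\alpha$ somewhere. Wherever $z=2\alpha$, we have $rz'=2\alpha(2\alpha+2-d)$. If this constant were negative, $z$ could not reach $2\alpha$. The same is true if it were zero, since $z\equiv2\alpha$ would then be a solution.

The constant is therefore positive, and $q$ has exactly one zero $r_0$, with $q'(r_0)>0$. For $r>r_0$, $\phi$ solves a Kummer equation, so $\phi\sim Cr^{2\alpha-d}e^{-r^2/4}$, with corresponding bounds on its derivatives.

**(2) The spectrum.** Let $a=1+\epsilon$ for $r<r_0$ and $a=1$ for $r>r_0$. Let $E=\exp\int_0^r\xi\,d\xi/2a(\xi)$. The linearized operator is

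$$\mathcal Lv=a\Delta v+\tfrac12y\cdot\nabla v+\alpha v=\frac aE\nabla\cdot(E\nabla v)+\alpha v.$$

It is self-adjoint in $\mathcal H=L^2(E\,dy/a)$. Its spectrum is discrete because $E$ is comparable to $e^{r^2/4}$ [16].

From $\mathcal L\phi=0$ we get $\nabla\cdot(E\nabla\phi)<0$, so $\phi'<0$ for $r>0$. Differentiating the equation for $U$ gives

$$\mathcal L\,\partial_i\phi=-\tfrac12\partial_i\phi,\qquad\mathcal Lq=-q.$$

Decompose into spherical harmonics of degree $l$; for $d=1$, use even and odd functions. By Sturm's oscillation theorem, the two lowest eigenvalues of $-\mathcal L$ for $l=0$ are $0$ and $1$, and the lowest for $l=1$ is $\frac12$. By the min–max principle, the second eigenvalue for $l=1$ is at least $1$. For $d\ge2$, the lowest eigenvalue $\omega_2$ among all $l\ge2$ occurs at $l=2$ and exceeds $\frac12$.

Define $\omega=\min(1,\omega_2)$, with $\omega=1$ for $d=1$. Then $-\mathcal L\ge\omega$ on the orthogonal complement of

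$$\mathcal N=\operatorname{span}\{\phi,\partial_1\phi,\dots,\partial_d\phi\}.$$

To compare $\omega_2$ with $1$, let $\mathcal E$ be the quadratic form of $-\mathcal L-1$, and take

$$X=\partial_1\partial_2\phi=\chi(r)\,y_1y_2/r^2,\qquad\chi=\Delta\phi-d\,\phi'/r.$$

This function is Lipschitz and solves $(\mathcal L+1)X=0$ off the sphere $r=r_0$. On the sphere $\chi>0$, and $\chi'$ jumps by $q'(r_0)\epsilon/(1+\epsilon)$. Integration by parts gives

$$\mathcal E(X)=-c\,\chi(r_0)\,q'(r_0)\,\frac{\epsilon}{1+\epsilon},\qquad c>0.$$

So $\omega_2<1$ when $\epsilon>0$.

For $\epsilon\le0$, write any function with the same angular dependence as $c'X+v$, where $v=0$ on the sphere. The cross term in $\mathcal E$ vanishes. Also $\mathcal E(v)\ge0$, because $|q|$ is a Dirichlet ground state with eigenvalue $1$ on each side of the sphere. Hence $\omega_2\ge1$.

**(3) Linear decay.** The positive semigroup $P_s=e^{s\mathcal L}$ extends to bounded functions by monotone limits. The barrier $e^{Cs}(1+r^2)$ shows that it gives the only solution bounded on finite time intervals. By comparison, $P_sw\le B_s$.

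Fix $\nu<\nu_1<\min(\sigma,\omega)$ and put $\kappa_1=e^{-\nu_1}$. We claim that, for integers $N\ge1$ and distance measured in $\|\cdot\|$,

$$\operatorname{dist}(P_Ng,\mathcal N)\le CN\kappa_1^N\|g\|.\tag{3.3}$$

Choose $K_1$ so that $B_1\le\kappa_1w$ for $r\ge K_1$. Let $\|g\|\le1$. Split $P_1g$ into its parts outside and inside the ball $r\le K_1$, and repeat the procedure with the outer part. This gives

$$P_Ng=g_N+\sum_{j=1}^NP_{N-j}k_j,\qquad\|g_N\|\le\kappa_1^N,\quad|k_j|\le C\kappa_1^j\mathbf 1_{r\le K_1}.$$

Now let $|k|\le\mathbf 1_{r\le K_1}$, and let $k^\perp$ be its component orthogonal to $\mathcal N$ in $\mathcal H$. Then $\|k^\perp\|\le C$. For $n\ge1$, the spectral theorem gives $\|\mathcal L^iP_nk^\perp\|_{\mathcal H}\le C_ie^{-\omega n}$ for every $i$. Interior elliptic estimates then give $|P_nk^\perp|\le Ce^{-\omega n}$ on the ball. Using $B_1$ outside the ball, we obtain

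$$\|P_nk^\perp\|\le\max\{Ce^{-\omega n},\ \kappa_1\|P_{n-1}k^\perp\|\}.$$

Thus $\|P_nk^\perp\|\le C\kappa_1^n$. Since $P_s$ preserves $\mathcal N$, (3.3) follows.

**(4) Nonlinear decay.** Put $\Phi(A',z)=A'\phi(\cdot-z)$ for $z\in\mathbb R^d$. This map is injective for $A'>0$ and is $C^1$ in the norm $\|\cdot\|$. Its derivative at $(A,0)$ is an isomorphism onto $\mathcal N$, and

$$T_s\Phi(A',z)=\Phi(A',e^{-s/2}z).$$

Let $(A_n,z_n)$ minimize $\|T_nf-\Phi(A',z)\|$ over $|A'-A|\le A/2$, $|z|\le1$, and call the minimum $\eta_n$. By Theorem 1, $(A_n,z_n,\eta_n)\to(A,0,0)$. If some $\eta_n$ vanishes there is nothing to prove. Otherwise set

$$v_n(s)=\left[T_{n+s}f-\Phi(A_n,e^{-s/2}z_n)\right]/\eta_n.$$

Then $|v_n|\le B_s$ and

$$\partial_sv_n=a_n\Delta v_n+\tfrac12y\cdot\nabla v_n+\alpha v_n,\tag{3.4}$$

where $a_n$ is a difference quotient of $G$. By the Evans–Krylov estimates, the Laplacians of both terms in the bracket converge locally uniformly to $A\Delta\phi$. Hence $a_n\to a$ off the sphere $r=r_0$.

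The Hölder estimates make $v_n$ locally uniformly precompact for $s>0$. Multiply (3.4) by $\zeta^4\Delta v_n$, with $\zeta$ a space-time cutoff, and integrate by parts. This bounds $\Delta v_n$ and $\partial_sv_n$ in $L^2_{\rm loc}$, using only that $a_n$ is a scalar between two positive constants. Every subsequential limit $v$ therefore solves $\partial_sv=\mathcal Lv$ with $|v|\le B_s$. In particular $v(N)=P_{N-1}v(1)$.

Outside a ball depending on $N$, both $|v_n(N)|$ and $|v(N)|$ are at most $2e^{-\sigma N}w$. Along the subsequence, (3.3) then gives

$$\limsup\operatorname{dist}(v_n(N),\mathcal N)\le CN\kappa_1^N.$$

A bounded element of $\mathcal N$, multiplied by $\eta_n$, can be absorbed into the parameters of $\Phi$ with error $o(\eta_n)$. Hence

$$\limsup_{n\to\infty}\eta_{n+N}/\eta_n\le CN\kappa_1^N,$$

with $C$ independent of $N$. For large $N$ the right side is less than $e^{-\nu N}$, so $\eta_n=O(e^{-\nu n})$.

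Since $\Phi$ is bi-Lipschitz near $(A,0)$, (2.3) yields

$$|A_{n+1}-A_n|+|z_{n+1}-e^{-1/2}z_n|\le C(\eta_n+\eta_{n+1}).$$

Thus $A_n=A+O(e^{-\nu n})$. If $\nu>\frac12$, then $e^{n/2}z_n$ converges to some $x_0$, and $z_n=e^{-n/2}x_0+O(e^{-\nu n})$. If $\nu<\frac12$, then $z_n=O(e^{-\nu n})$ and any $x_0$ will do. Together with (2.3), this proves (3.1).

**(5) Optimality.** For $f=w$, (2.2) with $R=|x_1|/2$ gives $\liminf_{|y|\to\infty}T_sf/w\ge ce^{-\sigma s}$. This rules out $\nu>\sigma$.

For $f=U(\cdot,2)$ we have $T_sf=\phi+e^{-s}q+O(e^{-2s})$. This rules out $\nu>1$.

It remains to rule out $\nu>\omega_2$ when $d\ge2$. Let $\Gamma=\{y_1>|y_2|\}$, and let $\bar y$ be $y$ with its first two coordinates exchanged. Take $f$ compactly supported and even in each of $y_1,y_2$, with $f(y)-f(\bar y)$ nonnegative and not identically zero in $\Gamma$. Then

$$V=T_sf(y)-T_sf(\bar y)$$

vanishes on $\partial\Gamma$ and solves an equation of the form (3.4). So $V>0$ in $\Gamma$ for $s>0$. For every $\ell>0$, on any fixed ball and for large $s$, the coefficient in this equation equals $a$ outside the shell $|r-r_0|\le\ell$.

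The Dirichlet ground state of $-\mathcal L$ in $\Gamma$ has angular factor $y_1^2-y_2^2$ and eigenvalue $\omega_2$. Given $\omega'>\omega_2$, choose a product $\Omega$ of a radial interval containing $r_0$ and a smooth angular domain, with $\overline\Omega\subset\Gamma$. Take it so large that its ground state $\Psi$ has eigenvalue $\omega''<\omega'$. Put

$$\tilde\Psi=e^{\vartheta k}\Psi,\qquad k=\zeta(r)\sqrt{(r-r_0)^2+\ell^2},$$

where $\zeta\ge0$ is a cutoff supported inside the radial interval and equal to $1$ near $r_0$.

Uniformly in small $\ell$, we have $|k'|\le C$ and $k''\ge-C$, while $k''\ge1/(3\ell)$ in the shell. Separation of variables gives $|\partial_r\Psi|+|\Delta\Psi|\le C\Psi$ on the support of $\zeta$. Hence, for $0<\vartheta\le1$,

$$\mathcal L\tilde\Psi\ge-(\omega''+C\vartheta)\tilde\Psi\ \text{ in }\Omega,\qquad\Delta\tilde\Psi\ge\left(\frac{\vartheta}{3\ell}-C\right)\tilde\Psi\ \text{ in the shell}.$$

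Choose first $\vartheta$ and then $\ell$ small. Then $e^{-\omega's}\tilde\Psi$ is a subsolution of the equation for $V$ at large $s$, whatever the coefficient in the shell. The maximum principle for strong solutions gives $V\ge ce^{-\omega's}\tilde\Psi$ in $\Omega$.

If (3.1) held with $\nu>\omega_2>\frac12$, evenness would force the first two components of $x_0$ to vanish. Then $V=O(e^{-\nu s})$, which is a contradiction for $\omega'<\nu$. ∎

## 4. Numerical Method for the Barenblatt Equation

In [3] the mesh shrinks at each iteration while the time step stays fixed, so stability is eventually lost. As in [4], we keep the mesh fixed. With $b=4$, rescaling amounts to keeping every second site. Our proof applies to the implicit scheme, rather than the explicit one preferred in [3].

Let $\Delta_h$ be the nearest-neighbour Laplacian on $h\mathbb Z^d$, and let $\Lambda=\max(1,1+\epsilon)$. Fix $\gamma$ with $4d\Lambda\gamma<1$, and take $\Delta t=\gamma h^2$ with $1/\Delta t$ an integer. Starting from $u(\cdot,1)=f$, solve

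$$u(x,t)-u(x,t-\Delta t)=\Delta t\,G(\Delta_hu(x,t)),\qquad|x|\le L=\log(1/h),\tag{4.1}$$

with $u=0$ for $|x|>L$. Each step is a fixed-point problem with contraction factor $4d\Lambda\gamma$.

Put $R^hf(y)=u(2y,4)/u(0,4)$. Let $\alpha_n^h=-\log_4u(0,4)$ for the run that starts from $(R^h)^nf$. The algorithm uses no knowledge of $\alpha$ or $\phi$.

**Theorem 3.** *Let $f$ be as in Theorem 1, with $f(0)>0$. There are $C$, $h_0>0$ and $\rho_1<1$ such that, for all $h\le h_0$ and $n\ge1$, with the norm taken on the lattice,*

$$\|(R^h)^nf-\phi\|+|\alpha_n^h-\alpha|\le C(\rho_1^n+h^2).$$

*Proof.* Write $Sf(y)=4^\alpha u(2y,4)$. A difference of two solutions of (4.1) satisfies

$$D_tv=\tilde a\,\Delta_hv,$$

where $D_t$ is the backward difference quotient and $\tilde a$ lies between $1$ and $1+\epsilon$. This equation has a maximum principle, and the barriers behind (2.2)–(2.4) remain valid for small $h$. Its nonnegative solutions satisfy (2.1) at lattice points, with $c$ independent of small $h$. This is the Kuo–Trudinger Harnack inequality for implicit schemes [17].

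We next show that the scheme started from $\phi$ satisfies

$$|u-U|\le Ch^2w,\qquad1\le t\le4.\tag{4.2}$$

The function $U$ is $C^2$, and it is smooth up to the interface $|x|=r_0\sqrt t$ from each side. Its truncation error is therefore at most $Ch^2w+Ch\mathbf 1_Z$, where $Z$ is the strip $\big||x|-r_0\sqrt t\big|\le h$. Also $U\le Ch^2w$ for $|x|>L$. Let

$$k=\zeta(x)\sqrt{(|x|-r_0\sqrt t)^2+h^2},$$

where $\zeta$ has compact support away from the origin and equals $1$ near $r_0\le|x|\le2r_0$. Writing second differences as averages of second derivatives gives

$$\Delta_hk\ge(c/h)\mathbf 1_Z-Cw,\qquad|D_tk|\le Cw.$$

For large $M$ and $C_1$, the function $C_1h^2(e^{Mt}w-k)$ is thus a supersolution that dominates the truncation and boundary errors. This proves (4.2).

Now repeat the proof of Lemma 1, replacing the stationary solution $\phi$ in $V_1,V_2$ by the discrete solution started from $\phi$. By (4.2), we obtain $A_n\ge0$ and $\eta_n$ with $|S^nf-A_n\phi|\le\eta_n\psi$ and

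$$\eta_{n+1}=\rho\eta_n+Ch^2(A_n+\eta_n),\qquad|A_{n+1}-A_n|\le2\eta_n.\tag{4.3}$$

For fixed $n$, this gives $\eta_n=\rho^n\eta_0+O(h^2)$.

By (2.2) and (2.1), $Sf\ge m(\phi-\delta w)$ with $m>0$ independent of $h$. In the iteration of Lemma 2, each step now adds at most $Cmh^2$ to $\beta$. Hence $S^nf(0)\ge m(\frac78-Cnh^2)$.

We can therefore choose $n_0$, and then $h_0$, so that $\vartheta_n=\eta_n/A_n$ is at most $(1-\rho)/8$ at $n=n_0$. While this bound holds, (4.3) gives

$$\vartheta_{n+1}\le\frac{4\rho}{3+\rho}\,\vartheta_n+Ch^2.$$

For small $h$ the bound persists, and $\vartheta_n\le C(\rho_1^n+h^2)$ with $\rho_1=4\rho/(3+\rho)$. The theorem follows from the analogue of (1.4). The finitely many $n<n_0$ are absorbed into $C$. ∎

We can now compare costs. To reach accuracy $\varrho$, take $h$ of order $\sqrt\varrho$ and $n$ of order $\log(1/\varrho)$. Each implicit step is solved to any fixed power of $h$ in $O(\log(1/h))$ sweeps. Up to logarithms, the RG therefore costs $\varrho^{-(d+2)/2}$ operations.

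By (3.2), when $x_0\ne0$ even the exact solution must be followed to a time $t\gtrsim\varrho^{-2}$ before its profile is this close to $\phi$. A DNI that tracks it with a fixed mesh and time step needs on the order of $t^{1+d/2}\gtrsim\varrho^{-(d+2)}$ operations. Unless the DNI output is recentred, its cost is thus the square of the RG cost, up to logarithms.

## 5. Basin of Attraction for Similarity Solutions

We return to the general equation (1.2). Let $H$ be continuous, nonnegative and nonincreasing on $[0,\infty)$, with $H(0)>0$. Define

$$I(r)=\int_0^r\xi^{2\alpha-1}H(\xi)\,d\xi.$$

**Theorem 4.** *(a) If $0\le f(x)\le H(|x|)$, $f\not\equiv0$ and $I(\infty)<\infty$, then $T^nf\to A\phi$ uniformly, for some $A>0$.*

*(b) If $H(|x|)\le f(x)\le CH(|x|)$, then for $n\ge1$*

$$u(0,b^n)\asymp b^{-n\alpha}I(b^{n/2}),\tag{5.1}$$

*where $\asymp$ means that the ratio is bounded above and below by positive constants. Moreover, $R_b^nf\to\phi$ uniformly if and only if*

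$$\lim_{r\to\infty}r^{2\alpha}H(r)/I(r)=0.\tag{5.2}$$

Condition (5.2) is an analogue of the classical criterion for attraction to the normal law [18].

*Proof.* Fix any $p>2\alpha$. Put $r_n=b^{n/2}$, $H_n=H(r_n)$ and $\mu_n=b^{n\alpha}H_n$. Monotonicity of $H$ gives, for $n\ge1$,

$$\sum_{k\le n}\mu_k\le CI(r_n),\qquad I(r_n)\le C\Big(1+\sum_{k<n}\mu_k\Big).$$

*Upper bound.* Suppose $0\le f\le H(|x|)$. Let $f^{(n)}=(f-H_n)_+$ and $g_n=T^nf^{(n)}$. Adding a constant preserves solutions, so $0\le T^nf-g_n\le\mu_n$. Also

$$0\le f^{(n+1)}-f^{(n)}\le H_n\mathbf 1_{|x|\le r_{n+1}}.$$

Comparison with a multiple of the supersolution $e^{Mt/r_{n+1}^2}\,w(x/r_{n+1})$ gives

$$0\le g_{n+1}-Tg_n\le C\mu_nw.$$

Thus $g_n$ is an orbit of $T$ with controlled errors. Lemma 1 yields

$$\sup|T^nf-A_n\phi|+|A_{n+1}-A_n|\le C\Big(\rho^n+\sum_{k\le n}\rho^{n-k}\mu_k\Big).\tag{5.3}$$

Summing over $n$ gives the upper bound in (5.1). It also proves (a), with $A\ge Q(Tf)>0$.

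*Lower bound.* By comparison we may take $f=H(|x|)$. Suppose two ordered solutions differ at $t=1$ by at least $m$ on $|x|\le r_n$. Apply (2.2) and then (2.1) at the length scale $r_n$. After $n+1$ steps of $T$, the two solutions differ by at least $cmb^{n\alpha}$ on $|y|\le K$, with $c$ independent of $n$.

On $|x|\le r_n$ we have $f^{(n+1)}-f^{(n)}=H_n-H_{n+1}$ and $f-f^{(n)}=H_n$. Lemma 2 therefore gives

$$Q(g_{n+1})\ge Q(g_n)+cb^{n\alpha}(H_n-H_{n+1}),\qquad Q(T^{n+1}f)\ge Q(g_n)+c\mu_n.$$

Summation by parts yields $T^{n+1}f(0)\ge c'\sum_{k\le n}\mu_k$. Since also $T^{n+1}f(0)\ge Q(Tf)>0$, (5.1) follows.

*Sufficiency of (5.2).* Under (5.2), $\mu_k/I(r_k)\to0$. As $I$ is nondecreasing, the right side of (5.3) is $o(I(r_n))$, and so it is $o(T^nf(0))$ by (5.1). Evaluating at the origin gives $A_n/T^nf(0)\to1$. Hence $R_b^nf\to\phi$.

*Necessity of (5.2).* Suppose $R_b^nf\to\phi$. Fix $j$ with $b^j\ge8d\Lambda$, and fix $y$ with $|y|=r_j/2$. For large $R$, choose $n$ with $r_{n+j}\le R<r_{n+j+1}$. By (2.2), $u(r_ny,b^n)\ge H(R)/2$. With (5.1) this gives

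$$R_b^nf(y)\ge c\,b^{-j\alpha}R^{2\alpha}H(R)/I(R),$$

where $c$ is independent of $j$. Therefore

$$\limsup_{R\to\infty}R^{2\alpha}H(R)/I(R)\le Cb^{j\alpha}\phi(y).$$

By the Gaussian decay of $\phi$, the right side tends to zero as $j\to\infty$. ∎

In particular, $f=(1+|x|^2)^{-p/2}$ lies in the basin if and only if $p\ge2\alpha$. At $p=2\alpha$ the amplitude acquires a factor $\log t$, so the hypothesis $p>2\alpha$ in Theorem 1 cannot be relaxed to equality.

For the Barenblatt equation with $\epsilon>0$, one has $\alpha>d/2$ [6]. Integrable data with $d<p<2\alpha$ then lie outside the basin. A Lorentzian lies in the basin exactly when $\alpha\le1$. This accounts for its convergence in [3], where $d=1$, $\epsilon=1$ and $\alpha\approx0.6975$. For $d\ge2$, it fails to converge to $\phi$ for every $\epsilon>0$.
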